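\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathfrak{S}}

\begin{document}

\title[Strichartz estimates with the spectral cluster exponent]{Strichartz estimates with the spectral cluster exponent on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every compact Riemannian manifold of dimension two or three, the propagator $e^{it\Delta^{\alpha/2}}$ satisfies Strichartz estimates with Sogge's spectral cluster exponent for almost every large $\alpha$. In dimension three the condition is $\alpha>7$. This gains a power over the estimates of Burq-G\'erard-Tzvetkov and Dinh at every admissible pair with $2<p<\infty$. We treat orthonormal systems with any Schatten exponent, and all the estimates are saturated on the sphere. In higher dimensions they hold with an extra loss of $O(1/\alpha)$ derivatives. On the flat torus $\T^d$ we remove the exceptional set: as $\alpha\to\infty$ through all real values, the Strichartz exponent converges to the exponent for eigenfunctions. This rests on a bound for the number of approximate representations of a number as a sum of real powers.
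\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d$, and write $\Delta=-\Delta_g$. We fix a real orthonormal eigenbasis $(e_k)_k$ with $\sqrt\Delta\, e_k=\la_ke_k$, and we let $E_N$ be the span of the $e_k$ with $\la_k\le N$. For $\alpha>1$ and a bounded interval $I$, we study the estimate
\begin{equation}\label{main}
\Big\|\sum_j\nu_j|e^{it\Delta^{\alpha/2}}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}\ls |I|^{\frac2p}N^{\sigma}\|\nu\|_{l^\beta}.
\end{equation}
It is required to hold for all $N\ge10$, all orthonormal systems $(f_j)_j$ in $E_N$ and all sequences $\nu$. The case $\beta=1$ is equivalent to the classical Strichartz estimate with a loss of $\sigma/2$ derivatives.

Suppose that $I=[0,1]$ and that $(p,q)$ is Schr\"odinger admissible, that is, $p\ge2$, $q<\infty$ and $\frac1p=\frac d2(\frac12-\frac1q)$. For a single function, \eqref{main} holds with $\sigma=2/p$. This is due to Burq-G\'erard-Tzvetkov \cite{BGT} for $\alpha=2$ and to Dinh \cite{Dinh} for all $\alpha>1$. The theory for systems began in Euclidean space with Frank-Lewin-Lieb-Seiringer \cite{FLLS} and Frank-Sabin \cite{FS1}, and Nakamura \cite{Nak} carried it to the torus. Wang-Zhang-Zhang \cite{WZZ} then obtained \eqref{main} on general manifolds for $\sigma\ge2/p$ and a range of $\beta$. See Ji-Xu-Zhang \cite{JXZ} for pairs off the admissible line.

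The exponent $2/p$ comes from adding up Euclidean estimates on time intervals of length $N^{1-\alpha}$. For $\alpha=2$ it has been improved under geometric assumptions: by a power on tori \cite{BD} and spheres \cite{BGT,HS}, and by a logarithm in negative curvature \cite{BHS}. We know of no power improvement, for any $\alpha>1$, that is valid on all compact manifolds. The best one can hope for is the exponent in Sogge's spectral cluster bounds \cite{Sogge}, because eigenfunctions on the sphere attain it. In this paper we reach that exponent for almost every large $\alpha$.

\medskip
\noindent\textbf{Notations.} We write $X\ls Y$ if $X\le CY$, where $C$ may depend on $M$, $\alpha$ and the exponents, but not on $N$, $I$ or the data. We write $X\approx Y$ if $X\ls Y\ls X$. The conjugate exponent of $\beta$ is $\beta'$, the Schatten classes are $\Sc^\beta$, and $\langle y\rangle=1+|y|$.

\subsection{General manifolds}
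Let $d\ge2$ and $q_c=\frac{2(d+1)}{d-1}$. Sogge's exponent is
\[
\mu(q)=\max\Big\{\frac{d-1}2\Big(\frac12-\frac1q\Big),\ d\Big(\frac12-\frac1q\Big)-\frac12\Big\},
\]
so that $\mu(q_c)=1/q_c$. We put
\[
\sigma(q,\beta)=\max\Big\{2\mu(q)+\frac1{\beta'},\ \frac d{\beta'}\Big\}.
\]
We consider all pairs with
\begin{equation}\label{pairs}
2\le p,q\le\infty,\qquad \frac1p\ge\min\Big\{\mu(q),\frac1{q_c}\Big\}.
\end{equation}
These include the Schr\"odinger admissible pairs. Finally, let
\[
\alpha_d=\begin{cases}45,&d=2,\\ 7,&d=3,\\ 4d+3,&d\ge4,\end{cases}
\qquad\quad
\delta(\alpha)=\begin{cases}0,&d=2,3,\\[2pt] \dfrac{d(4d+2)}{\alpha-1},&d\ge4.\end{cases}
\]

\begin{thm}\label{thm1}
Let $d\ge2$ and $I=[0,1]$. For almost every $\alpha>\alpha_d$, the estimate \eqref{main} holds with
\[
\sigma=\sigma(q,\beta)+\delta(\alpha)
\]
for all $(p,q)$ satisfying \eqref{pairs} and all $1\le\beta\le\infty$.
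\end{thm}

On the sphere, $\sigma\ge\sigma(q,\beta)$ is necessary for every $\alpha$; see Section \ref{nec}. So for $d=2,3$ the theorem is sharp for all $q$ and $\beta$, with no $\eps$-loss. For example, on every compact three-manifold and for almost every $\alpha>7$,
\[
\|e^{it\Delta^{\alpha/2}}f\|_{L^4([0,1]\times M)}\ls N^{\frac14}\|f\|_{L^2(M)},\qquad f\in E_N.
\]
For Schr\"odinger admissible pairs we have $2\mu(q)=\max\{\frac2p(1-\frac1d),\frac4p-1\}$, which is smaller than $2/p$ whenever $2<p<\infty$. Thus each such pair gains a power in every dimension, for almost every sufficiently large $\alpha$. At $p=2$ the sphere rules out a gain.

The size of $\alpha$ matters only because it separates the time frequencies $\la_k^\alpha$. A longer time interval has the same effect.

\begin{thm}\label{thm2}
Let $d\ge2$. For almost every $\alpha>1$ the following holds. If $A>\alpha_d$, then \eqref{main} holds with $\sigma=\sigma(q,\beta)+\delta(A)$ for all $(p,q)$ satisfying \eqref{pairs}, all $1\le\beta\le\infty$, and all intervals with $|I|\ge\max\{1,N^{A-\alpha}\}$.
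\end{thm}

Theorem \ref{thm1} is the case $A=\alpha$. The proof decouples the unit spectral bands in the time variable. Orthogonality in time was used in this way on Zoll manifolds in \cite{BGT}, where it comes from the arithmetic of the spectrum. Here it comes from the choice of $\alpha$. Removing resonances by discarding a null set of parameters is a standard device in normal form theory \cite{Bam,DS}; see also Technau-Yesha \cite{TY} for the sequence $n^\alpha$. On a general manifold the eigenvalues within a band may cluster at many scales, and the resulting resonances cannot be removed by varying $\alpha$. We control them with the cluster bounds of Frank-Sabin \cite{FS2} and, for $d\ge4$, by pigeonholing the scales.

\subsection{The flat torus}
When the spectrum is arithmetic, no value of $\alpha$ has to be discarded. Let $s_M(\alpha,p,q)$ be the infimum of the $s$ for which
\[
\|e^{it\Delta^{\alpha/2}}f\|_{L^p_tL^q_x([0,1]\times M)}\ls N^s\|f\|_{L^2(M)},\qquad f\in E_N.
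\]
Let $\mu_M(q)$ be the infimum of the $s$ for which $\|f\|_{L^q}\ls N^s\|f\|_{L^2}$ for all eigenfunctions $f\in E_N$.

\begin{thm}\label{thm3}
Let $d\ge1$, and suppose that the eigenvalues of $\Delta$ are integer multiples of a fixed positive number. Let $2\le p<\infty$, $2\le q\le\infty$ and $\eta>0$. Then for every real $\alpha\ge\alpha_0(d,p,q,\eta)$,
\[
\mu_M(q)\le s_M(\alpha,p,q)\le\mu_M(q)+\eta.
\]
\end{thm}

This applies to spheres and to $\T^d=\R^d/\Z^d$. The Discrete Restriction Conjecture asserts that
\begin{equation}\label{drc}
\mu_{\T^d}(q)=\max\Big\{0,\frac{d-2}2-\frac dq\Big\}.
\end{equation}
It holds for $d\le2$ and for $q=\infty$, by counting lattice points. Bourgain-Demeter \cite[Section 2]{BD} proved it for $q\le q_c$, and for $q\ge\frac{2(d-1)}{d-3}$ when $d\ge4$. For $d\ge3$, H\"older's inequality between $q_c$ and $\frac{2(d-1)}{d-3}$ (which is $\infty$ if $d=3$) gives $\mu_{\T^d}(\frac{2d}{d-2})\le\frac1{2d}$. Hence we obtain the following.

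\begin{cor}\label{cor}
Let $2\le p<\infty$. If $d\le2$ and $2\le q\le\infty$, or if $d\ge3$ and $2\le q\le q_c$, then $s_{\T^d}(\alpha,p,q)\to0$ as $\alpha\to\infty$. For $d\ge3$, at the Keel-Tao endpoint,
\begin{equation}\label{kt}
\lim_{\alpha\to\infty}s_{\T^d}\Big(\alpha,2,\frac{2d}{d-2}\Big)=\mu_{\T^d}\Big(\frac{2d}{d-2}\Big)\le\frac1{2d}.
\end{equation}
\end{cor}

For comparison, \cite[Theorem 2]{WZZ} gives the loss $\max\{0,\frac d2-\frac{d+2}q\}$ for admissible pairs and all $\alpha\ge2$. This equals $2/d$ at the Keel-Tao endpoint, and it is conjectured in \cite{WZZ} that the true endpoint exponent is zero. By \eqref{kt}, the limiting form of that conjecture is equivalent to \eqref{drc}. We do not prove the conjecture itself, and our results give nothing new for $\alpha=2$. We also do not know whether $\delta(\alpha)$ can be removed for $d\ge4$, and we have not optimized $\alpha_d$.

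Theorem \ref{thm3} follows from a counting theorem.

\begin{thm}\label{thm4}
Let $n\ge1$ and $\eta>0$. For every real $c\ge c_0(n,\eta)$ and all $K\ge1$,
\[
R_n(K):=\sup_{v\in\R}\#\big\{k\in\Z^n\cap[1,K]^n:\ |k_1^c+\dots+k_n^c-v|\le1\big\}\le C_{n,\eta,c}K^\eta .
\]
\end{thm}

For integer $c$, equal sums of high powers were studied with the determinant method by Salberger-Wooley \cite{SW}. We use the real version of the method, due to Bombieri-Pila \cite{BP} and Pila-Wilkie \cite{PW}. Habegger \cite{Hab} extended it to rational points near a definable set, with a required accuracy that depends on the set. Here the accuracy $K^{-c}$ is prescribed and the set varies with $c$. So we need a \L ojasiewicz inequality whose exponent is independent of $c$, which is Lemma \ref{loj}.

\subsection{Organization of the paper}
Section \ref{crit} contains the estimate at $p=q=q_c$ on general manifolds. In Section \ref{var} we deduce Theorems \ref{thm1} and \ref{thm2}. Section \ref{torus} is devoted to Theorems \ref{thm3} and \ref{thm4}. The examples are in Section \ref{nec}.

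\section{Proof of the critical estimate on general manifolds}\label{crit}

Put $\omega_k=\la_k^\alpha$. For a nonnegative operator $\gamma=\sum_j\nu_j\langle\cdot,f_j\rangle f_j$ of finite rank, we consider the $l^2$-valued function
\[
u=(\sqrt{\nu_j}\,e^{it\Delta^{\alpha/2}}f_j)_j .
\]
The quantity to be estimated is
\begin{equation}\label{dens}
|u(t,x)|^2=\sum_{k,k'}\gamma_{kk'}e^{it(\omega_k-\omega_{k'})}e_k(x)e_{k'}(x),\qquad \gamma_{kk'}=\langle\gamma e_{k'},e_k\rangle.
\end{equation}

\begin{prop}\label{prop}
For almost every $\alpha>1$ the following holds for all $A>\alpha_d$. Let $N\ge1$ be dyadic, and let the range of $\gamma$ lie in the span of the $e_k$ with $N\le\la_k<2N$. If $|I|\ge N^{A-\alpha}$ and $1\le\beta\le\frac{d+1}d$, then
\[
\big\||u|^2\big\|_{L^{q_c/2}(I\times M)}\ls|I|^{\frac2{q_c}}N^{\frac2{q_c}+\frac1{\beta'}+\delta(A)}\|\gamma\|_{\Sc^\beta}.
\]
\end{prop}

This is trivial for bounded $N$, so we take $N$ large. It suffices to consider $\alpha$ in a fixed compact interval $J\subset(1,\infty)$. In the rest of this section all eigenvalues lie in $[N,2N)$.

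For a set $Q$ of indices $k$, let $\Pi_Q$ be the projection onto the span of the $e_k$ with $k\in Q$, and let $u_Q=\Pi_Qu$. The $l$-th \emph{band} is the set $\{k:l\le\la_k<l+1\}$, and $u_l$ is the corresponding part of $u$. Since $\|\Pi_Q\gamma\Pi_Q\|_{\Sc^\beta}\le\|\gamma\|_{\Sc^\beta}$, we may split the indices into boundedly many classes and treat each class separately. In particular, we assume that all the bands that occur have the same parity. Then eigenvalues in different bands differ by more than $1$.

We use the pointwise Weyl bound
\begin{equation}\label{weyl}
\sum_{l\le\la_k<l+1}e_k(x)^2\ls N^{d-1}.
\end{equation}
We also fix a real Schwartz function $\psi$ with $\psi\ge1$ on $[-1,1]$ and with frequencies in $[-1,1]$. For an interval $I$ with center $t_I$, let $\psi_I(t)=\psi((t-t_I)/|I|)$.

\subsection{Square functions}
Frank-Sabin \cite{FS2} proved that
\begin{equation}\label{fs}
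\Big\|\sum_j\nu_j|g_j|^2\Big\|_{L^{q_c/2}(M)}\ls N^{\frac2{q_c}}\|\nu\|_{l^{(d+1)/d}}
\end{equation}
for every orthonormal system $(g_j)_j$ in the span of a single band.

\begin{lem}\label{sq}
Let $\mathcal Q$ be a family of disjoint sets of indices, each contained in a band. For $1\le\beta\le\frac{d+1}d$ and all $t\in\R$,
\[
\Big\|\sum_{Q\in\mathcal Q}|u_Q(t)|^2\Big\|_{L^{q_c/2}(M)}\ls N^{\frac2{q_c}+\frac1{\beta'}}\|\gamma\|_{\Sc^\beta}.
\]
\end{lem}

\begin{proof}
Let $\gamma(t)=e^{it\Delta^{\alpha/2}}\gamma e^{-it\Delta^{\alpha/2}}$, and let $\gamma_l$ be the sum of $\Pi_Q\gamma(t)\Pi_Q$ over the $Q$ in the $l$-th band. Diagonalizing $\gamma_l$ and using \eqref{fs}, we bound the left side by $CN^{2/q_c}\sum_l\|\gamma_l\|_{\Sc^\beta}$.

The operator $\sum_l\gamma_l$ is the average of $U\gamma(t)U$ over all $U=\sum_Q\pm\Pi_Q$. Hence $\sum_l\|\gamma_l\|_{\Sc^\beta}^\beta\le\|\gamma\|_{\Sc^\beta}^\beta$. There are at most $N$ bands, so H\"older's inequality completes the proof.
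\end{proof}

\subsection{Non-resonance}

\begin{lem}\label{four}
Let $a,b,a',b'\in[N,2N]$. Suppose that $a-a'$ and $b-b'$ have the same sign and have modulus at least $h>0$. For $0<\eta\le\frac12$, the set of $\alpha>0$ with
\[
|(a^\alpha-b^\alpha)-(a'^\alpha-b'^\alpha)|<\eta|a^\alpha-b^\alpha|
\]
has measure at most $8N\eta/h$.
\end{lem}

\begin{proof}
Let $X=a^\alpha-b^\alpha$ and $Y=a'^\alpha-b'^\alpha$. The set is empty unless $XY>0$, and on it we have $|\log(X/Y)|\le2\eta$. Put
\[
m(y,z)=\int_y^zre^{\alpha r}dr\Big/\int_y^ze^{\alpha r}dr,\qquad m(y,y)=y.
\]
This function is nondecreasing in each variable, and $m(y+r,z+r)=m(y,z)+r$. We have
\[
\partial_\alpha\log(X/Y)=m(\log b,\log a)-m(\log b',\log a').
\]
So this derivative has a fixed sign and modulus at least $h/(2N)$, and the lemma follows.
\end{proof}

Call a tuple of indices $\mathbf k=(k_1,\dots,k_{2n})$ \emph{matched} if the bands of $k_1,\dots,k_n$ are a permutation of the bands of $k_{n+1},\dots,k_{2n}$. Put
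\[
J_{\mathbf k}=\Big\{\alpha\in J:\ \Big|\sum_{i=1}^n(\la_{k_i}^\alpha-\la_{k_{n+i}}^\alpha)\Big|\le2N^{\alpha-A}\Big\}.
\]

\begin{lem}\label{meas}
Let $A>5$, and let $\mathbf k$ be unmatched.

{\rm(i)} If $n=2$, then $|J_{\mathbf k}|\ls N^{2-A}\langle\la_{k_1}-\la_{k_3}\rangle^{-1}\langle\la_{k_2}-\la_{k_3}\rangle^{-1}$.

{\rm(ii)} If $n=3$, then $|J_{\mathbf k}|\ls N^{1-A/5}$.
\end{lem}

\begin{proof}
Write $\la_i$ for $\la_{k_i}$.

(i) We may assume that $J_{\mathbf k}$ is nonempty. Since $\mathbf k$ is unmatched, one of $\la_1-\la_3$ and $\la_4-\la_2$ has modulus at least $1$. By the definition of $J_{\mathbf k}$ and the mean value theorem, these two numbers have the same sign and comparable sizes. The same is true of $\la_1-\la_4$ and $\la_3-\la_2$. Now apply Lemma \ref{four} with $(a,b,a',b')=(\la_1,\la_3,\la_4,\la_2)$, $h\approx\langle\la_2-\la_3\rangle$ and $\eta\approx N^{1-A}\langle\la_1-\la_3\rangle^{-1}$.

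(ii) Let $y_i=\log(\la_i/N)$ and $G(\alpha)=\sum_{i=1}^6\epsilon_ie^{\alpha y_i}$, where $\epsilon_i=1$ for $i\le3$ and $\epsilon_i=-1$ otherwise. Then $J_{\mathbf k}=\{\alpha\in J:|G(\alpha)|\le2N^{-A}\}$.

There is a band, say the $l$-th, on which the $\epsilon_i$ have a nonzero sum. Choose a smooth $\chi$ supported in $(l-1,l+2)$, equal to $1$ on $[l,l+1]$, with bounded derivatives. Fix $\alpha\in J$, and let $\sum_{j\le5}p_jy^j$ be the Lagrange polynomial interpolating $e^{-\alpha y}\chi(Ne^y)$ at the distinct $y_i$. The $j$-th derivative of this function is $O(N^j)$, so Newton's divided difference formula gives $|p_j|\ls N^5$. Moreover,
\[
\sum_{j\le5}p_jG^{(j)}(\alpha)=\sum_i\epsilon_i\chi(\la_i)
\]
is a nonzero integer. Thus $\max_{j\le5}|G^{(j)}|\ge c_1N^{-5}$ on $J$, for some $c_1>0$.

It follows that $J_{\mathbf k}$ is covered by the sets $\{|G^{(j)}|\ge c_1N^{-5}\}$ with $1\le j\le5$. Each of them is a union of $O(1)$ intervals, since a nonzero real exponential sum with seven terms has at most six zeros. On each such interval the standard sublevel set estimate bounds the measure of $J_{\mathbf k}$ by $C(N^{5-A})^{1/j}\le CN^{1-A/5}$.
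\end{proof}

\subsection{Proof of Proposition \ref{prop} for $d=2,3$}
Here $q_c=2n$, with $n=3$ for $d=2$ and $n=2$ for $d=3$. Let
\[
c_{\mathbf k}=\int_Me_{k_1}\cdots e_{k_{2n}},\qquad \mathcal R_N(\alpha)=\sum_{\mathbf k\text{ unmatched}}c_{\mathbf k}^2\,\mathbf 1_{J_{\mathbf k}}(\alpha).
\]
By Bessel's inequality, $\sum_{k_{2n}}c_{\mathbf k}^2\le\int_Me_{k_1}^2\cdots e_{k_{2n-1}}^2$. So \eqref{weyl} and Lemma \ref{meas} give
\[
\int_J\mathcal R_N(\alpha)\,d\alpha\ls
\begin{cases}
N^{2-A}(N^2\log N)^2N^3=N^{9-A}(\log N)^2,&d=3,\\
N^{1-A/5}N^{10}=N^{11-A/5},&d=2.
\end{cases}
\]
Since $A>\alpha_d$, the sum of $N^{-2}\mathcal R_N$ over dyadic $N$ is integrable on $J$. Therefore
\begin{equation}\label{RN}
\mathcal R_N(\alpha)\ls N^2
\end{equation}
for almost every $\alpha$. As $\mathcal R_N$ is nonincreasing in $A$, it is enough to use rational $A$, and one null set serves for all $A>\alpha_d$. This set does not depend on $\gamma$.

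Fix such an $\alpha$, and expand $\iint|u|^{2n}\psi_I^2\,dt\,dx$ using \eqref{dens}. The matched tuples contribute
\[
\sum\iint\prod_{i=1}^n\langle u_{l_i},u_{l_{n+i}}\rangle_{l^2}\,\psi_I^2\,dt\,dx,
\]
where the sum is over all $(l_1,\dots,l_{2n})$ whose second half is a permutation of the first. This has modulus at most $n!\iint(\sum_l|u_l|^2)^n\psi_I^2$.

The frequencies of $\psi_I^2$ have modulus at most $2/|I|\le2N^{\alpha-A}$. So an unmatched tuple contributes only if $\alpha\in J_{\mathbf k}$. By Cauchy-Schwarz, the total contribution of these tuples is $O(|I|\,\mathcal R_N(\alpha)^{1/2}\|\gamma\|_{\Sc^2}^n)$. Now Lemma \ref{sq} and \eqref{RN} yield
\[
\int_I\int_M|u|^{2n}\ls|I|\big(N^{1+\frac n{\beta'}}\|\gamma\|_{\Sc^\beta}^n+N\|\gamma\|_{\Sc^2}^n\big).
\]
Since $\beta\le2$, this proves the proposition for $d=2,3$.

\subsection{Proof of Proposition \ref{prop} for $d\ge4$}
Now $r=q_c/2$ lies in $(1,2)$, so we cannot expand the norm. Instead we work in $L^2$ on time intervals so short that a suitable square function is essentially constant.

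Let $\Gamma=N^{4d+2}$. There are $O(N^{4d})$ quadruples of indices. We apply Lemma \ref{four} with $h=1$ and $\eta=1/\Gamma$, and then the Borel-Cantelli lemma. For almost every $\alpha$ and all large dyadic $N$, we get
\begin{equation}\label{nr}
|\omega_{k_1}-\omega_{k_3}|\le\Gamma\,|(\omega_{k_1}-\omega_{k_2})-(\omega_{k_3}-\omega_{k_4})|
\end{equation}
whenever $\la_{k_1}-\la_{k_2}\ge1$ and $\la_{k_3}-\la_{k_4}\ge1$. Fix such an $\alpha$.

\smallskip
\noindent\emph{Choice of a scale.} Let $m=\lfloor\frac{A-1}{4d+2}\rfloor\ge1$, and let $\Theta_i=\Gamma^i/|I|$ for $0\le i\le m$. Then $\Theta_i\le N^{\alpha-1}$. The intervals $[j\Theta_i,(j+1)\Theta_i)$ with $j\in\Z$ are said to be of level $i$. They are nested.

Let $n_i(k)$ be the number of $k'$ for which $\omega_{k'}$ lies in the same interval of level $i$ as $\omega_k$. Then $1\le n_0(k)\le\dots\le n_m(k)\le CN^d$. So there is a least $i<m$ such that
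\[
n_{i+1}(k)\le B\,n_i(k),\qquad\text{where } B=(CN^d)^{1/m}.
\]
We split the indices into $m$ classes according to this $i$, restrict to one class, and write $\Theta=\Theta_i$.

A \emph{cell} $Q$ is a nonempty set consisting of all indices $k$ of the class with $\omega_k$ in a given interval of level $i$. By the choice of $i$, an interval of level $i+1$ contains at most $B$ cells. Frequencies $\omega_k$ from different bands differ by more than $N^{\alpha-1}$, so each cell lies in one band. For each cell we pick some $k\in Q$ and put $\omega_Q=\omega_k$.

\smallskip
\noindent\emph{The off-diagonal terms.} We have
\begin{equation}\label{split}
|u|^2=\sum_l|u_l|^2+2\operatorname{Re}H,\qquad H=\sum_{(Q,Q')}\langle u_Q,u_{Q'}\rangle_{l^2},
\end{equation}
where the last sum is over pairs of cells with $Q$ in a higher band than $Q'$. Let $S=\sum_Q|u_Q|^2$. Fix $x\in M$, and cut $I$ into $\Gamma^i$ intervals $I'$ of length $1/\Theta$.

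The time frequencies of $\psi_{I'}\langle u_Q,u_{Q'}\rangle_{l^2}$ lie within $3\Theta$ of $\omega_Q-\omega_{Q'}$. Suppose that these frequency intervals meet for two pairs $(Q,Q')$ and $(R,R')$. Then \eqref{nr} gives $|\omega_Q-\omega_R|\le6\Gamma\Theta$. Given $(Q,Q')$, this leaves $O(B)$ choices for $R$, and then $O(1)$ choices for $R'$. By Plancherel's theorem,
\[
\|H\|_{L^2(I')}^2\ls B\sum_{Q,Q'}\int|u_Q|^2|u_{Q'}|^2\psi_{I'}^2\,dt= B\|S\psi_{I'}\|_{L^2(\R)}^2.
\]
The frequencies of $S\psi_{I'}$ lie in $[-2\Theta,2\Theta]$. So the inequalities of H\"older and Bernstein give
\[
\|H\|_{L^r(I')}\le\Theta^{\frac12-\frac1r}\|H\|_{L^2(I')}\ls B^{\frac12}\|S\psi_{I'}\|_{L^r(\R)}.
\]
We raise this to the power $r$, sum over $I'$ and integrate in $x$. Since $\sum_{I'}\int|\psi_{I'}|^r\ls|I|$, we obtain
\[
\|H\|_{L^r(I\times M)}\ls B^{\frac12}|I|^{\frac1r}\sup_t\|S(t)\|_{L^r(M)}.
\]
Lemma \ref{sq} applies both to $S$ and to the first term in \eqref{split}. Finally, $m\ge\frac{A-1}{2(4d+2)}$, so $B^{1/2}\ls N^{\delta(A)}$. This completes the proof of Proposition \ref{prop}.

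\section{Strichartz estimates for the remaining exponents}\label{var}

We prove Theorem \ref{thm2}, and with it Theorem \ref{thm1}. Fix $\alpha$ as in Proposition \ref{prop}, and write $\delta=\delta(A)$ and $\beta_c=\frac{d+1}d$. We begin with four instances of \eqref{main}.

\smallskip
(a) \emph{$p=q=q_c$, $\beta\in\{1,\beta_c\}$ and $\sigma=\frac2{q_c}+\frac1{\beta'}+\delta$.} We may assume that $\nu_j\ge0$. Split $u$ into the part with $\la_k<1$, for which the bound is trivial, and dyadic parts with $N'\le\la_k<2N'$, where $1\le N'\le N$. The hypothesis on $I$ implies $|I|\ge(N')^{A-\alpha}$. So Proposition \ref{prop} applies to each part, and the bounds form a geometric series. Note that $\sigma=d/\beta_c'+\delta$ when $\beta=\beta_c$.

(b) \emph{$p=\infty$, $q=2$, $\beta=1$ and $\sigma=0$.} This is conservation of mass.

(c) \emph{$p=q=\beta=\infty$ and $\sigma=d$.} Indeed, Bessel's inequality gives
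\[
\sum_j|e^{it\Delta^{\alpha/2}}f_j(x)|^2\le\sum_{\la_k\le N}e_k(x)^2\ls N^d.
\]

(d) \emph{$p=q_c\le q$, $\beta=1$ and $\sigma=2\mu(q)+\delta$.} This follows from (a) for a single function and Bernstein's inequality on $M$, because $\mu(q)=\frac1{q_c}+d(\frac1{q_c}-\frac1q)$.

\smallskip
For a fixed system $(f_j)_j$, the density in \eqref{main} is linear in $\nu$, so these bounds can be interpolated. By H\"older's inequality we may also lower $p$ and $q$.

Fix $(p,q)$ satisfying \eqref{pairs}, and define $\beta_q$ by $(d-1)/\beta_q'=2\mu(q)$. The exponent $\sigma(q,\beta)$ is affine in $1/\beta$ for $\beta\le\beta_q$, and also for $\beta\ge\beta_q$. It therefore suffices to treat $\beta=1$, $\beta=\beta_q$ and $\beta=\infty$.

The case $\beta=\infty$ is (c). If $q\le q_c$, then $1/\beta_q'=\frac12-\frac1q$. Interpolating (b) with the two estimates in (a) gives the cases $\beta=1$ and $\beta=\beta_q$ with $1/p=\mu(q)$. If $q\ge q_c$, then $1/\beta_q=\frac{2d}{(d-1)q}$. The case $\beta=1$ is (d), and interpolating (c) with (a) for $\beta_c$ gives the case $\beta=\beta_q$ with $p=q$. This proves Theorem \ref{thm2}.

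\section{A counting theorem and improvements on the flat torus}\label{torus}

We first deduce Theorem \ref{thm3} from Theorem \ref{thm4}, whose proof takes up the rest of the section.

\subsection{Proof of Theorem \ref{thm3}}
The lower bound holds because the flow preserves the modulus of an eigenfunction.

For the upper bound, let the eigenvalues of $\Delta$ lie in $\theta\Z$, and put $c=\alpha/2$ and $K=N^2/\theta$. The kernel of $\Delta$ is harmless, so we may write $f=\sum_{1\le k\le K}f_k$ with $\Delta f_k=\theta kf_k$. Majorize $\mathbf 1_{[0,1]}$ by a nonnegative Schwartz function with frequencies in $[-\theta^c,\theta^c]$. Expanding the power and using Schur's test, we get
\[
\int_0^1\Big|\sum_ka_ke^{it(\theta k)^c}\Big|^{2n}dt\ls R_n(K)\Big(\sum_k|a_k|^2\Big)^n.
\]

Suppose that $q<\infty$, and choose $2n\ge\max\{p,q\}$. We apply the last bound with $a_k=f_k(x)$. By the inequalities of H\"older and Minkowski,
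\[
\|e^{it\Delta^{\alpha/2}}f\|_{L^p_tL^q_x}\le\|e^{it\Delta^{\alpha/2}}f\|_{L^q_xL^{2n}_t}\ls R_n(K)^{\frac1{2n}}\Big(\sum_k\|f_k\|_{L^q}^2\Big)^{\frac12}.
\]
Theorem \ref{thm4} now gives the claim. For $q=\infty$, Bernstein's inequality gives $s_M(\alpha,p,\infty)\le s_M(\alpha,p,r)+d/r$. Since $\mu_M(r)\le\mu_M(\infty)$, it suffices to take $r$ large.

\subsection{Sums of powers on semialgebraic sets}
The next lemma is the Wronskian argument of Brownawell-Masser \cite{BM}, with a real exponent. We say that a function $x(\tau)$ \emph{has degree at most $B$} if $P(\tau,x(\tau))\equiv0$ for some nonzero polynomial $P$ of degree at most $B$. For a positive function $x$ we put
\[
L_j(x)=x^{-c}(x^c)^{(j)}.
\]
This is a polynomial in $c$ and $x'/x,\dots,x^{(j)}/x$.

\begin{lem}\label{wr}
Let $x_1,\dots,x_n$ be positive real-analytic functions of degree at most $B$ on an interval, and let $c\ge c_1(n,B)$. If $a_i\ge0$, $a_1>0$ and $\sum_ia_ix_i^c$ is constant, then $x_1$ is constant.
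\end{lem}

\begin{proof}
Suppose that $x_1$ is not constant. Group the functions $1,x_1,\dots,x_n$ into classes of proportional functions. In the given linear relation, the class of $x_1$ receives a positive coefficient. So there is a relation
\[
\sum_{i=1}^mb_ig_i^c=0,\qquad b_i\ne0,
\]
among pairwise nonproportional members $g_i$ of our list. Take $m$ minimal. Then $m\ge2$, and the Wronskian of $g_1^c,\dots,g_{m-1}^c$ is not identically zero.

Differentiation gives $\sum_ib_ig_i^cL_j(g_i)=0$ for $0\le j\le m-2$. Let $g=g_1/g_m$. By Cramer's rule, $h=g^c$ is a rational function of the $g_i$ and their first $m-2$ derivatives, of degree bounded in terms of $n$. Each of these derivatives is a rational function of $\tau$ and $g_i$ of degree bounded in terms of $n$ and $B$.

Hence $h$ is meromorphic on the compact Riemann surface of the field $\mathbb C(\tau,g_1,\dots,g_m)$, and it has at most $C(n,B)$ poles, counted with multiplicity. The nonconstant function $g$ has a pole on this surface. Since $dh/h=c\,dg/g$, the function $h$ has a pole of order at least $c$ at the same point. Thus $c\le C(n,B)$.
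\end{proof}

A semialgebraic set \emph{has complexity at most $B$} if it is described by at most $B$ polynomials of degree at most $B$. There is no restriction on the coefficients. By quantifier elimination, first-order constructions preserve bounded complexity. A set of bounded complexity has boundedly many connected components, each of bounded complexity. See \cite[Chapter 2]{vdD}.

\begin{lem}\label{loj}
Given $n$ and $B$, there are $c_1$ and $\kappa$ such that the following holds for $c\ge c_1$ and $0<\rho\le\rho_0(n,B,c)$. Let $X\subset[1,2]^n$ be a compact semialgebraic set of complexity at most $B$, whose projection to the first axis contains an interval of length $\rho$. If $0\le a_i\le a_1=1$ and $F(x)=\sum_ia_ix_i^c$, then
\[
\max_XF-\min_XF\ge\rho^\kappa.
\]
\end{lem}

\begin{proof}
\emph{Step 1: an arc in $X$.} Over each point of the given interval, choose the lexicographically least point of $X$. This defines a semialgebraic map of bounded complexity. So there is a subinterval of length $\rho/B_1$ on which its coordinates are analytic, and on which each of their first $n+2$ derivatives has constant sign or vanishes identically. By the mean value theorem, on the middle third of this subinterval the $j$-th derivatives are $O(\rho^{-j})$ for $j\le n+1$.

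After rescaling we obtain an arc in $X$ that belongs to $\mathcal A_{\rho/(3B_1)}$. Here $\mathcal A_\rho$ is the set of maps $x:[0,1]\to[1,2]^n$ such that
\[
x_1'\equiv\rho,\qquad \|x\|_{C^{n+1}}\le B_2,\qquad\text{each }x_i\text{ has degree at most }B_2.
\]
The constants $B_1$ and $B_2$ depend only on $n$ and $B$.

\smallskip
\emph{Step 2: a lower bound for derivatives.} Define
\[
\Phi(x)=\max_{\tau\in[0,1]}\ \min_{\substack{b\in[0,2^c]^n\\ b_1=1}}\ \sum_{j=1}^n\Big|\sum_{i=1}^nb_iL_j(x_i)(\tau)\Big|,\qquad \phi(\rho)=\inf_{x\in\mathcal A_\rho}\Phi(x).
\]
We claim that $\phi(\rho)>0$ if $c\ge c_1(n,B_2)$. Otherwise a minimizing sequence has a subsequence converging in $C^n$ to a map $x$ with $x_1'\equiv\rho$ and $\Phi(x)=0$. Normalizing the coefficients of the polynomials and passing to a further subsequence, we see that the $x_i$ have degree at most $B_2$. So they are analytic on some subinterval.

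Let $r$ be the dimension of the span of the functions $(x_i^c)'$ on this subinterval. At some point $\tau_0$ of it, the matrix $\big((x_i^c)^{(j)}(\tau_0)\big)_{1\le j,i\le n}$ has rank $r$. Its kernel then consists exactly of the linear relations among the $(x_i^c)'$. Since $\Phi(x)=0$, this kernel contains a vector $(b_ix_i(\tau_0)^{-c})_i$ with $b_i\ge0$ and $b_1=1$. This contradicts Lemma \ref{wr}, and the claim follows.

A continuous function of degree at most $B_2$ on $[0,1]$ is specified by a polynomial, boundedly many break points, and the choice of a real root between consecutive break points. So the sets $\mathcal A_\rho$ form a semialgebraic family. The numbers $c$ and $2^c$ enter $\Phi$ only through coefficients. Therefore $\phi$ is a semialgebraic function of $\rho$ whose complexity is bounded \emph{independently of $c$}. The leading exponent of its Puiseux expansion at $0$ is bounded in terms of this complexity. Hence $\phi(\rho)\ge\rho^{\kappa_1}$ for small $\rho$, where $\kappa_1=\kappa_1(n,B)$.

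\smallskip
\emph{Step 3: conclusion.} Let $x$ be the arc from Step 1, and let $f=F\circ x$. At each $\tau$ we have
\[
f^{(j)}=x_1^c\sum_ib_iL_j(x_i),\qquad b_i=a_i(x_i/x_1)^c\in[0,2^c],\quad b_1=1.
\]
So $\sum_{j=1}^n\|f^{(j)}\|_\infty\ge\phi(\rho/(3B_1))$. Also $\|f\|_{C^{n+1}}\le C(n,B,c)$. If $\omega=\max f-\min f$, the Landau-Kolmogorov inequality on $[0,1]$ gives $\|f^{(j)}\|_\infty\le C(n,B,c)\,\omega^{1/(n+1)}$ for $1\le j\le n$. The lemma follows with $\kappa=(n+1)\kappa_1+1$.
\end{proof}

\subsection{Lattice points near definable sets}
Below, definable means definable in the real field with the exponential function. This structure is o-minimal by Wilkie \cite{Wil}, and the map $(x,c)\mapsto x^c$ is definable in it. We need three facts.

\begin{itemize}
\item The members of a definable family have boundedly many connected components \cite[Chapter 3]{vdD}.
\item If $X$ is nonempty and definable, then $\dim(\overline X\setminus X)<\dim X$ \cite[Chapter 4]{vdD}.
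\item Given $r$ and a definable family of subsets of $[1,2]^n$ of dimension at most $m$, there is $C$ such that each member is covered by the images of at most $C$ maps $\varphi:(0,1)^m\to\R^n$ with $\|\varphi\|_{C^r}\le C$ \cite[Section 5]{PW}.
\end{itemize}

Let $K_1,\dots,K_n\le K$ be positive integers, and put
\[
\Lambda=[1,2]^n\cap\prod_iK_i^{-1}\Z.
\]
The following form of the determinant method is close to the one in \cite{PW,Hab}. We include the proof because it is essential that $D$ and $L$ do not depend on the family.

\begin{lem}\label{det}
Given $n$ and $\eps>0$, there are $D$ and $L$ with the following property. Let $m<n$, and let $Z$ belong to a definable family of subsets of $[1,2]^n$ of dimension at most $m$. Then the points of $\Lambda$ within $K^{-L}$ of $Z$ are covered by $CK^\eps$ real algebraic sets of dimension at most $m$, each defined by at most $2^n$ polynomials of degree at most $D$. Here $C$ depends only on $\eps$ and the family.
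\end{lem}

\begin{proof}
The case $m=0$ and the case of bounded $K$ are trivial, with any $L\ge1$. Let $m\ge1$, and let $\ell$ be the number of monomials of degree at most $D$ in $m+1$ variables. Let $V$ be the sum of the degrees of the first $\ell$ monomials in $m$ variables, listed by degree. For large $D$ we have $\ell\approx D^{m+1}$ and $V\approx\ell^{1+1/m}$. So we can fix $D$ such that $V\eps/n\ge D\ell+1$ for every $1\le m<n$. We then fix $L$ such that $L\ge D\ell+1$ for all these $m$.

Cover $Z$ by maps $\varphi$ as above with $r=\ell$, and cut $(0,1)^m$ into $O(K^\eps)$ cubes of side at most $K^{-\eps/n}$. Fix one map and one cube. Let $\Lambda'$ be the set of points of $\Lambda$ within $K^{-L}$ of the image of the cube.

Choose $m+1$ of the $n$ coordinates and $\ell$ points of $\Lambda'$. Form the determinant of the $\ell$ monomials in these coordinates at these points. If it is nonzero, its modulus is at least $K^{-D\ell}$. Moving the points to the image of the cube changes it by $O(K^{-L})$. After this move, Taylor expansion on the cube bounds it by $O(K^{-V\eps/n})$, since a term in which two columns involve the same monomial vanishes. So the determinant is zero for large $K$.

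Thus, for each choice of $m+1$ coordinates, some nonzero polynomial of degree at most $D$ in these coordinates vanishes on $\Lambda'$. The common zero set of these polynomials has dimension at most $m$, because none of its coordinate projections to $\R^{m+1}$ has interior points.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Fix $\eps>0$, and take $D$ and $L$ from Lemma \ref{det}. We first consider solutions with $K_i\le k_i<2K_i$, where the $K_i$ are dyadic. By symmetry we assume that $K_1$ is the largest of them, and for the moment we write $K=K_1$. We may take $K$ large. The points $x=(k_i/K_i)_i$ lie in $\Lambda\cap W$, where
\[
W=\{x\in[1,2]^n:\ |F(x)-vK^{-c}|\le K^{-c}\},\qquad F(x)=\sum_i(K_i/K)^cx_i^c.
\]
Let $\mathcal Y$ be the class of intersections of $[1,2]^n$ with algebraic sets defined by at most $2^n$ polynomials of degree at most $D$. Let $\pi$ be the projection to the first axis.

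\smallskip
\noindent\textbf{Claim.} \emph{If $c$ is large in terms of $n$ and $\eps$, and $Y\in\mathcal Y$ has dimension at most $m\le n$, then $\#\pi(\Lambda\cap W\cap Y)\ls K^{m\eps}$.}
\smallskip

If $m=0$, then $Y$ has $O(1)$ points. Let $m\ge1$, and assume the claim for $m-1$. Put
\[
Z=W\cap\overline{Y\setminus W},\qquad G=\{x\in W\cap Y:\ \operatorname{dist}(x,Z)>K^{-L}\}.
\]
Both sets belong to fixed definable families, with all the coefficients as parameters. Since $Z$ is disjoint from $Y\setminus W$ and lies in its closure, we have $\dim Z\le m-1$. By Lemma \ref{det} and the induction hypothesis, the points within $K^{-L}$ of $Z$ contribute $O(K^\eps K^{(m-1)\eps})$ values of $\pi$.

It remains to treat $G$. Cut $[1,2]^n$ into $O(K^{nL})$ closed cubes of diameter at most $K^{-L}$. Let $X$ be a connected component of the intersection of $Y$ with one of these cubes, and suppose that $X$ meets $G$. There are $O(K^{nL})$ such sets $X$. Their complexity is bounded in terms of $n$ and $D$, and they cover $G$.

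Each $X$ is disjoint from $Z$. So it is the disjoint union of the closed sets $X\cap W$ and $X\cap\overline{Y\setminus W}$. By connectedness $X\subset W$, and therefore
\[
\max_XF-\min_XF\le2K^{-c}.
\]
Take $c_1$ and $\kappa$ from Lemma \ref{loj}. They depend only on $n$ and $\eps$. If $c\ge c_1$ and $c>\kappa(nL+2)$, then for large $K$ that lemma shows that the interval $\pi(X)$ is shorter than $K^{-nL-2}$.

Hence $\pi(G)$ has measure $O(K^{-2})$. It also belongs to a fixed definable family, so it is a union of $O(1)$ intervals and points. It therefore contains $O(1)$ points of $K^{-1}\Z$. This proves the claim.

\smallskip
The claim with $Y=[1,2]^n$ shows that $k_1$ takes $O(K_1^{n\eps})$ values. We now return to the notation of the theorem. Once $k_1$ is fixed, there are at most $R_{n-1}(K)$ choices for the other variables, where $R_0=1$. Summing over the dyadic ranges gives
\[
R_n(K)\ls(\log 2K)^nK^{n\eps}R_{n-1}(K).
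\]
The theorem follows by induction on $n$, with $\eps$ small in terms of $n$ and $\eta$.

\section{Necessary conditions}\label{nec}

We test \eqref{main} on systems of eigenfunctions, with all $\nu_j=1$. The density $\rho=\sum_j|f_j|^2$ is then independent of time. So the conditions below hold for all $\alpha$, $p$ and $I$.

\medskip
\noindent\textbf{Observation 1.} On any manifold, take all $e_k$ with $\la_k\le N$. There are $\approx N^d$ of them, and $\|\rho\|_{L^{q/2}}\gs\|\rho\|_{L^1}\approx N^d$. Hence
\[
\sigma\ge d/\beta'.
\]

\noindent\textbf{Observation 2.} On $S^d$, take the normalized zonal harmonics with a common pole and degrees in $[N/4,N/2]$. Each has size $\approx N^{(d-1)/2}$ on a ball of radius $\approx N^{-1}$ about the pole. So $\|\rho\|_{L^{q/2}}\gs N^{d-2d/q}$, while $\|\nu\|_{l^\beta}\approx N^{1/\beta}$. Hence
\[
\sigma\ge2d\Big(\frac12-\frac1q\Big)-1+\frac1{\beta'}.
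\]

\noindent\textbf{Observation 3.} On $S^d$, take the normalized harmonics $c_k(x_1+ix_2)^k$ with $N/4\le k\le N/2$. Each has size $\approx N^{(d-1)/4}$ on a common tube of volume $\approx N^{-(d-1)/2}$ about a great circle. So $\|\rho\|_{L^{q/2}}\gs N^{1+(d-1)(\frac12-\frac1q)}$, and
\[
\sigma\ge(d-1)\Big(\frac12-\frac1q\Big)+\frac1{\beta'}.
\]

The first two observations appear in \cite[Section 5]{WZZ}. Together, the three show that $\sigma\ge\sigma(q,\beta)$ on the sphere. Thus Theorems \ref{thm1} and \ref{thm2} are sharp for $d=2,3$, and sharp up to the term $\delta$ for $d\ge4$.

\begin{thebibliography}{99}

\bibitem{Bam} D. Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003).

\bibitem{BHS} M. Blair, X. Huang and C. D. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on negatively curved compact manifolds}, J. Funct. Anal. 287 (2024).

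\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{DS} J.-M. Delort and J. Szeftel, \emph{Long-time existence for small data nonlinear Klein-Gordon equations on tori and spheres}, Int. Math. Res. Not. (2004).

\bibitem{Dinh} V. D. Dinh, \emph{Strichartz estimates for the fractional Schr\"odinger and wave equations on compact manifolds without boundary}, J. Differential Equations 263 (2017).

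\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. 16 (2014).

\bibitem{FS1} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. 139 (2017).

\bibitem{FS2} R. L. Frank and J. Sabin, \emph{Spectral cluster bounds for orthonormal systems and oscillatory integral operators in Schatten spaces}, Adv. Math. 317 (2017).

\bibitem{Hab} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. 24 (2018).

\bibitem{HS} X. Huang and C. D. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on the sphere}, preprint, 2024.

\bibitem{JXZ} H. Ji, L. Xu and A. Zhang, \emph{Strichartz estimates for orthonormal systems on compact manifolds: the non-sharp region}, arXiv:2605.09336.

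\bibitem{Nak} S. Nakamura, \emph{The orthonormal Strichartz inequality on torus}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006).

\bibitem{SW} P. Salberger and T. D. Wooley, \emph{Rational points on complete intersections of higher degree, and mean values of Weyl sums}, J. Lond. Math. Soc. 82 (2010).

\bibitem{Sogge} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).

\bibitem{TY} N. Technau and N. Yesha, \emph{On the correlations of $n^\alpha$ mod $1$}, J. Eur. Math. Soc. 25 (2023).

\bibitem{WZZ} X. Wang, A. Zhang and C. Zhang, \emph{Strichartz estimates for orthonormal systems on compact manifolds}, arXiv:2503.08504.

\bibitem{Wil} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).

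\end{thebibliography}

\end{document}
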